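\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Quantum confinement for stable operators}
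\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the boundary growth of a potential which makes its sum with a symmetric stable operator, such as the fractional Laplacian, essentially self-adjoint on a bounded domain. We find the critical constant that replaces the classical value $3/4$, and a necessary and sufficient integral test at this constant. A larger explicit constant works on every open set.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle is confined to an open set $\Omega\subset\R^d$ if its Hamiltonian is essentially self-adjoint on $C_c^\infty(\Omega)$, so that the dynamics require no boundary condition. The question of which potentials confine originates in the works \cite{Weyl} by Weyl and \cite{Friedrichs} by Friedrichs. Let $\delta(x):=\dist(x,\Omega^c)$. For $-\Delta+V$ on a smooth bounded domain the classical answer is the condition
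\begin{equation}\label{eq:classical}
V\ge \tfrac34\,\delta^{-2},
\end{equation}
and the constant $\frac34$ cannot be lowered. See Reed and Simon \cite[Theorem X.10]{ReedSimon} for $d=1$ and Brusentsev \cite{Brusentsev} for higher dimensions. G.~Nenciu and I.~Nenciu \cite{Nenciu} found the optimal corrections to \eqref{eq:classical}. With $\ell:=\log(1/\delta)$, it suffices that near the boundary
\begin{equation}\label{eq:nenciu}
V\ge \delta^{-2}\Big(\frac34-\frac1\ell-\frac1{\ell\log\ell}-\dots\Big),
\end{equation}
where any finite number of terms is allowed. Without information on the boundary, the right condition is $V\ge\delta^{-2}$, the extremal case being the punctured plane. Related thresholds have been studied for magnetic fields by Colin de Verdi\`ere and Truc \cite{CdVTruc}, for incomplete manifolds by Prandi, Rizzi and Seri \cite{PRS}, and for Dirac operators by Nenciu, Nenciu and Obermeyer \cite{NNO}. In this paper we find the counterparts of \eqref{eq:classical} and \eqref{eq:nenciu} for nonlocal kinetic energies.

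The model case is the fractional Laplacian $(-\Delta)^s$, $s\in(0,1)$, which for $s=\frac12$ is the kinetic energy of a massless relativistic particle. For homogeneous potentials which are singular at one point, Fall and Felli \cite{FallFelli} obtained a sharp criterion for essential self-adjointness. Potentials of size $\delta^{-2s}$ have been studied from other points of view. Bogdan and Dyda \cite{BogdanDyda} computed the best Hardy constant in the half-space. Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV} proved heat kernel estimates, and Frank and Merz \cite{FrankMerz} compared the associated Sobolev norms. These works concern the realization defined by the quadratic form. Very weak solutions in weighted $L^1$-spaces were treated by D\'iaz, G\'omez-Castro and V\'azquez \cite{DGV}.

The obstruction to confinement is the presence of square integrable solutions which blow up at the boundary. An example is the $s$-harmonic function $(1-\abs{x}^2)^{s-1}$ on the unit ball, which lies in $L^2$ for $s>\frac12$. We refer to Abatangelo \cite{Abatangelo} for such large solutions. In the opposite direction, Grube and Hensiek \cite[Theorem 1.1]{GrubeHensiek} proved a maximum principle for distributional subsolutions of stable operators under the condition $\int_{\Omega\cap\{\delta<\eps\}}u^+=o(\eps^s)$. For $s\le\frac12$ every $u\in L^2(\Omega)$ satisfies this condition. Together with Kato's inequality, their theorem therefore gives confinement for $s\le\frac12$ and $V\ge0$ on bounded Lipschitz domains with uniform exterior balls. To our knowledge, neither the critical constant for a potential singular on $\partial\Omega$ nor the behavior at this constant has been determined before.

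We work with the generators of all nondegenerate symmetric $2s$-stable processes. Let $\mu$ be a finite nonnegative measure on $S^{d-1}$ and
\begin{equation*}
\nu(B):=a_s\int_{S^{d-1}}\int_\R \ind_B(r\theta)\abs{r}^{-1-2s}\di r\,\mu(\dd\theta),\qquad a_s:=\frac{\Gamma(1+2s)\sin(\pi s)}{\pi}.
\end{equation*}
We set
\begin{equation*}
Au(x):=\frac12\int_{\R^d}D_hu(x)\,\nu(\dd h),\qquad D_hu(x):=2u(x)-u(x+h)-u(x-h).
\end{equation*}
The Fourier symbol of $A$ is
\begin{equation*}
m(\xi):=\int_{S^{d-1}}\abs{\xi\cdot\theta}^{2s}\mu(\dd\theta),
\end{equation*}
and we assume throughout that $m>0$ on $S^{d-1}$. A suitable multiple of the surface measure gives $A=(-\Delta)^s$. Singular measures are allowed, for instance the one which gives $\sum_j(-\partial_j^2)^s$. Functions on $\Omega$ are always extended by zero. For a real $V\in L^2_{\mathrm{loc}}(\Omega)$ we consider the symmetric operator
\begin{equation*}
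H_V\psi:=(A\psi)|_\Omega+V\psi,\qquad \psi\in C_c^\infty(\Omega),
\end{equation*}
in $L^2(\Omega)$.

The threshold for confinement is read off from the function
\begin{equation}\label{eq:Phi}
\Phi(\sigma):=\frac{\Gamma(1+\sigma)\Gamma(2s-\sigma)}{\pi}\sin\big(\pi(\sigma-s)\big),\qquad -1<\sigma<2s.
\end{equation}
It is strictly convex and symmetric about $s-\frac12$, see Lemma \ref{lem:Phi}. Its minimum is $-h_s$, where $h_s:=\Gamma(s+\frac12)^2/\pi$ is the Hardy constant of the half-space. We define
\begin{equation}\label{eq:constants}
c_s:=\Phi(2s-\tfrac12)=-\frac{\Gamma(2s+\frac12)\cos(\pi s)}{\sqrt\pi},\qquad \kappa_s:=\Phi'(2s-\tfrac12)>0.
\end{equation}
The anisotropy of $A$ enters through $m_\Omega:=m(\nabla\delta)$. This function is defined a.e.\ in $\Omega$ and lies between two positive constants. It equals $1$ for the fractional Laplacian.

Let $\jb{t}:=(1+t^2)^{1/2}$. We describe corrections to the critical potential by real functions $\omega\in C^1(\R)$ such that
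\begin{equation}\label{eq:omega}
\omega(t)^2+\abs{\omega'(t)}\le C\jb{t}^{-b}\quad\text{for some }b\in(1,2].
\end{equation}
To such a function we associate
\begin{equation*}
W_\omega:=m_\Omega\,\delta^{-2s}\big(c_s-\omega(\ell)\big),\qquad
I(\omega):=\int_0^\infty\exp\Big(-\frac{2}{\kappa_s}\int_0^t\omega(\tau)\di\tau\Big)\di t.
\end{equation*}
We use two geometric assumptions.
\begin{itemize}
\item[(E)] $s>\frac14$ and $\Omega$ satisfies the uniform exterior ball condition.
\item[(S)] $\Omega$ has a $C^{1,1}$-boundary. In addition, $\Omega$ is convex or $\mu$ has a bounded density with respect to the surface measure.
\end{itemize}
For the fractional Laplacian, (S) holds on every bounded $C^{1,1}$-domain. The following theorem is our main result.

\begin{theorem}\label{th:main}
Let $s\in(0,1)$, let $\Omega\subset\R^d$ be a nonempty bounded open set and let $V\in L^2_{\mathrm{loc}}(\Omega)$ be real. Let $\omega$ and $b$ satisfy \eqref{eq:omega}.
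\begin{enumerate}[(i)]
\item Assume \textup{(E)} or \textup{(S)}. If $I(\omega)=\infty$ and
\begin{equation*}
V\ge W_\omega-C\delta^{-2s}\jb{\ell}^{-b}\quad\text{a.e.\ in }\Omega
\end{equation*}
for some $C$, then $H_V$ is essentially self-adjoint. In particular, $V\ge c_s\,m_\Omega\,\delta^{-2s}$ is sufficient.
\item Assume \textup{(S)}. If $I(\omega)<\infty$ and $\abs{V-W_\omega}\le C\delta^{-2s}\jb{\ell}^{-b}$, then $H_V$ is not essentially self-adjoint.
\item Assume \textup{(S)}. If $-h_s\le c<c_s$ and $\abs{V-c\,m_\Omega\,\delta^{-2s}}\le C\delta^{\beta_0-2s}$ for some $\beta_0>0$, then $H_V$ is not essentially self-adjoint.
\end{enumerate}
\end{theorem}

\begin{rem}
\begin{enumerate}[(i)]
\item Let $\ell_0:=\ell$ and $\ell_{k+1}:=\log\ell_k$. Assume (S), and let $V$ be locally bounded with
\begin{equation*}
V=m_\Omega\,\delta^{-2s}\Big[c_s-\frac{\kappa_s}{2}\Big(\frac1{\ell_0}+\dots+\frac{1}{\ell_0\cdots\ell_{k-1}}+\frac{a}{\ell_0\cdots\ell_k}\Big)\Big]
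\end{equation*}
near $\partial\Omega$. Then $H_V$ is essentially self-adjoint if and only if $a\le1$. At $s=1$, formula \eqref{eq:Phi} becomes $\Phi(\sigma)=\sigma(\sigma-1)$. Hence $c_s\to\frac34$ and $\kappa_s\to2$ as $s\to1$, in agreement with \eqref{eq:nenciu}.
\item We have $c_{1/2}=0$ and $\kappa_{1/2}=\frac\pi2$. So on a bounded $C^{1,1}$-domain, a locally bounded potential which equals
\begin{equation*}
-\frac{a}{\delta\log(1/\delta)}
\end{equation*}
near the boundary confines $\sqrt{-\Delta}$ if and only if $a\le\frac\pi4$. A mass term changes the operator by a bounded one and does not affect this statement. For $s<\frac12$ the constant $c_s$ is negative, and confinement persists for attractive potentials of size $\delta^{-2s}$.
\item For $s>\frac14$, part (i) needs no smoothness and applies to all bounded convex domains. The alternative in (S) is used only in Lemma \ref{lem:tail}. We do not know whether it can be dropped. Couplings $c<-h_s$ are not considered here.
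\end{enumerate}
\end{rem}

Our second result makes no assumption on the set.

\begin{theorem}\label{th:open}
Let $\Omega\subsetneq\R^d$ be any nonempty open set. Put $M:=1$ if $A=(-\Delta)^s$ and $M:=\mu(S^{d-1})$ otherwise. If a real $V\in L^2_{\mathrm{loc}}(\Omega)$ satisfies
\begin{equation*}
V\ge M\,C_s\,\delta^{-2s}-C,\qquad C_s:=4^s\,\frac{\Gamma(1+\frac s2)^2}{\Gamma(1-\frac s2)^2},
\end{equation*}
for some $C$, then $H_V$ is essentially self-adjoint.
\end{theorem}

As $s\to1$, the constant $C_s$ tends to $1$, the best constant for the Laplacian. We do not claim that $C_s$ is optimal for fixed $s<1$.

The proof of Theorem \ref{th:main}(i) is by duality. Kato's inequality \cite{Kato} turns a vector of a deficiency space into a nonnegative distributional subsolution $u\in L^2(\Omega)$. As in the proof of \cite[Theorem 1.1]{GrubeHensiek}, we mollify $u$ and test with functions that vanish near $\partial\Omega$, so that only a remainder from a boundary layer has to be controlled. We know nothing about $u$ beyond square integrability. The remainder must therefore be small in $L^2$, and this dictates test functions of size about $\delta^{2s-1/2}$. Powers of the distance are standard barriers, see Bogdan, Burdzy and Chen \cite{BBC}, Ros-Oton and Serra \cite{RosOtonSerra} and \cite{CKSV}. We multiply them by slowly varying functions of $\ell$, on which $A+W_\omega$ acts like a first order differential operator. The cutoff is spread over many scales, and the cost of the best cutoff gives the integral $I(\omega)$. For (ii) and (iii) we correct an approximate solution of size about $\delta^{-1/2}$, or smaller, by the Hahn--Banach theorem. Theorem \ref{th:open} combines a weight of Agmon type, as used in \cite{Nenciu}, with the extension of Caffarelli and Silvestre \cite{CaffarelliSilvestre}. The extension was applied to self-adjointness in \cite{FallFelli}.

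Theorem \ref{th:main} also covers the regional operator
\begin{equation*}
A^\Omega\psi(x):=\mathrm{p.v.}\int_{\R^d}\ind_\Omega(x+h)\big(\psi(x)-\psi(x+h)\big)\nu(\dd h),\qquad x\in\Omega,
\end{equation*}
which belongs to the censored stable process. In the isotropic case, this process stays away from a Lipschitz boundary precisely when $s\le\frac12$, see \cite{BBC}. The quantum threshold is a different one.

\begin{cor}\label{cor:regional}
Let $\Omega$ be a nonempty bounded open set and assume \textup{(S)}. Then $A^\Omega$ is essentially self-adjoint on $C_c^\infty(\Omega)$ if and only if $s\le\frac14$.
\end{cor}

\subsection{Outline}
Section \ref{sec:prelim} contains one criterion for essential self-adjointness, one for its failure, and the estimates for functions of the distance. Theorem \ref{th:main}, Theorem \ref{th:open} and Corollary \ref{cor:regional} are proved in Section \ref{sec:proofs}. Appendix \ref{app:Phi} identifies $\Phi$, and Appendix \ref{app:weighted} contains the weighted inequality behind Theorem \ref{th:open}.

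\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes positive constants which may change from line to line. For $u\in L^2(\R^d)$ the distribution $Au$ is defined by $\psi\mapsto\int uA\psi\di x$. Thus $H_V^*u=Au+Vu$ in $\mathcal D'(\Omega)$ for $u$ in the domain of $H_V^*$. We fix nonnegative radial mollifiers $\eta_\eps$ supported in $B_\eps(0)$ and write $u_\eps:=u*\eta_\eps$. The function $u_\eps$ and all its derivatives belong to $L^2\cap L^\infty$, and $Au_\eps=(Au)*\eta_\eps$.

\begin{Def}
Let $U\in L^\infty_{\mathrm{loc}}(\Omega)$ be real. A \emph{$U$-subsolution} is a function $u\in L^2(\Omega)$ with $u\ge0$ and $Au+Uu\le0$ in $\mathcal D'(\Omega)$.
\end{Def}

Every $U$-subsolution satisfies
\begin{equation}\label{eq:mollified}
Au_\eps+(Uu)*\eta_\eps\le0\quad\text{pointwise in }\{\delta>\eps\}.
\end{equation}
For $\tau>0$, the function $\Theta_\tau(z):=(\abs z^2+\tau^2)^{1/2}-\tau$ is smooth, convex and $1$-Lipschitz on $\mathbb C$. By convexity, every bounded $v\in C^2(\R^d;\mathbb C)$ satisfies
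\begin{equation}\label{eq:kato}
A\Theta_\tau(v)\le\frac{\re(\overline v\,Av)}{(\abs v^2+\tau^2)^{1/2}}.
\end{equation}
The first lemma is Kato's argument from \cite{Kato}, written for $A$.

\begin{lemma}\label{lem:kato}
Let $\Omega$ be open, $U\in L^\infty_{\mathrm{loc}}(\Omega)$, $\lambda\in\R$ and $V+\lambda\ge U$. If $0$ is the only $U$-subsolution, then $H_V$ is essentially self-adjoint.
\end{lemma}

\begin{proof}
Let $(H_V^*+\lambda\pm i)v=0$. Then $Av=g$ in $\Omega$, where $g:=-(V+\lambda\pm i)v\in L^1_{\mathrm{loc}}(\Omega)$. We apply \eqref{eq:kato} to $v_\eps$ and integrate against a nonnegative $\psi\in C_c^\infty(\Omega)$. Along a sequence $\eps\to0$ we have $v_\eps\to v$ in $L^2$ and a.e., and $Av_\eps\to g$ in $L^1$ on the support of $\psi$. Hence
\begin{equation*}
\int\Theta_\tau(v)A\psi\di x\le-\int\psi\,\frac{(V+\lambda)\abs v^2}{(\abs v^2+\tau^2)^{1/2}}\di x.
\end{equation*}
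Letting $\tau\to0$, we see that $\abs v$ is a $U$-subsolution. So $v=0$, and both deficiency indices of $H_V+\lambda$ vanish.
\end{proof}

The failure of essential self-adjointness can be detected from approximate solutions.

\begin{lemma}\label{lem:failure}
Let $\Omega$ be open and bounded and let $V\in L^\infty_{\mathrm{loc}}(\Omega)$. Let $y,z\in L^2(\Omega)\cap C(\Omega)$ be real with $z>0$ and $Ay,Az\in L^\infty_{\mathrm{loc}}(\Omega)$. Suppose that $y/z$ is unbounded and that
\begin{equation}\label{eq:failure}
\abs{(A+V)y}+\abs y\le C\,(A+V)z\quad\text{a.e.\ near }\partial\Omega.
\end{equation}
Then $H_V$ is not essentially self-adjoint.
\end{lemma}

\begin{proof}
Let $K\subset\Omega$ be a compact set outside of which \eqref{eq:failure} holds. We choose $\lambda\ge1$ such that $G:=(A+V+\lambda)z\ge1$ on $K$. Then $G>0$ a.e.\ in $\Omega$, and $F:=(A+V+\lambda)y$ satisfies $\abs F\le NG$ for some constant $N$.

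For $\psi\in C_c^\infty(\Omega)$ we have $\Theta_\tau(\psi)\in C_c^\infty(\Omega)$, and therefore $\int\Theta_\tau(\psi)Az=\int zA\Theta_\tau(\psi)$. We use \eqref{eq:kato}, let $\tau\to0$ and add $\int z(V+\lambda)\abs\psi$. This gives
\begin{equation}\label{eq:L1}
\int_\Omega\abs\psi\,G\di x\le\int_\Omega z\,\abs{(H_V+\lambda)\psi}\di x.
\end{equation}
Consequently, for real $\psi$, the linear functional $(H_V+\lambda)\psi\mapsto\int\psi F$ is well defined and has norm at most $N$ on a subspace of $L^1(\Omega,z\di x)$. By the Hahn--Banach theorem there is a function $v$ with $\abs v\le Nz$ and
\begin{equation*}
\int_\Omega v\,(H_V+\lambda)\psi\di x=\int_\Omega\psi F\di x=\int_\Omega y\,(H_V+\lambda)\psi\di x\quad\text{for all }\psi\in C_c^\infty(\Omega).
\end{equation*}
Thus $u:=y-v$ lies in the kernel of $H_V^*+\lambda$. It is not zero, because $y/z$ is continuous and unbounded.

If $H_V$ were essentially self-adjoint, there would be $\psi_j\in C_c^\infty(\Omega)$ with $\psi_j\to u$ and $(H_V+\lambda)\psi_j\to0$ in $L^2(\Omega)$. Since $z\in L^2(\Omega)$, \eqref{eq:L1} and Fatou's lemma would give $\int\abs uG=0$, a contradiction.
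\end{proof}

Under (E) our test functions need not be differentiable. We call $\phi:\R^d\to\R$ \emph{semiconcave} if $D_h\phi(x)\ge-C\abs h^2$ for all $x,h\in\R^d$. If $\phi$ is also bounded and continuous, then $A\phi(x)$ is defined for every $x$ with values in $[-C,\infty]$.

\begin{lemma}\label{lem:duality}
Let $\Omega$ be open and bounded and let $u$ be a $U$-subsolution. If $\phi\in C_c(\Omega)$ is nonnegative and semiconcave, then $\int_\Omega u\,(A\phi+U\phi)\di x\le0$.
\end{lemma}

\begin{proof}
For each $h$ we have $\int\phi\,D_hu_\eps=\int u_\eps D_h\phi$. We integrate with respect to $\nu$. Fubini's theorem applies on the left. Tonelli's theorem applies on the right, because $D_h\phi\ge-C\min\{1,\abs h^2\}$. Together with \eqref{eq:mollified}, we obtain for small $\eps$
\begin{equation*}
\int u_\eps A\phi\di x=\int\phi\,Au_\eps\di x\le-\int\phi\,\big((Uu)*\eta_\eps\big)\di x.
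\end{equation*}
The right-hand side tends to $-\int Uu\phi$. On the left, $A\phi$ is bounded from below and $0\le u_\eps\to u$ in $L^1(\R^d)$. Fatou's lemma finishes the proof.
\end{proof}

The \emph{uniform exterior ball condition} means that, for some $R>0$, every point of $\partial\Omega$ lies on the boundary of an open ball of radius $R$ which is disjoint from $\Omega$. Bounded sets with $C^{1,1}$-boundary satisfy it.

\begin{lemma}\label{lem:ball}
Let $\Omega$ be a bounded open set satisfying the uniform exterior ball condition.
\begin{enumerate}[(i)]
\item Let $x\in\Omega$, let $x^*\in\partial\Omega$ be a nearest point and $n:=(x-x^*)/\delta(x)$. Then
\begin{equation}\label{eq:ball}
\delta(x+h)\le\Big(\delta(x)+n\cdot h+\frac{\abs h^2}{2R}\Big)^+\quad\text{for all }h\in\R^d.
\end{equation}
For a.e.\ $x\in\Omega$ we have $n=\nabla\delta(x)$.
\item There is $C$ such that for every Borel function $e:\R\to\R$
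\begin{equation}\label{eq:layer}
\int_\Omega\delta^{-1}e(\ell)^2\di x\le C\int_\R e(t)^2\di t.
\end{equation}
In particular, $\delta^{\sigma}\in L^2(\Omega)$ for $\sigma>-\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B_R(z)$ be an exterior ball at $x^*$. It is tangent to $B_{\delta(x)}(x)$, so $x-z=(\delta(x)+R)n$. Now \eqref{eq:ball} follows from
\begin{equation*}
\delta(x+h)\le(\abs{x+h-z}-R)^+,\qquad \abs{x+h-z}\le\abs{x-z}+n\cdot h+\frac{\abs h^2}{2\abs{x-z}}.
\end{equation*}
At every point where $\delta$ is differentiable, \eqref{eq:ball} forces $\nabla\delta(x)=n$.

(ii) Let $\mathfrak d$ be the distance to the set $\{z\,|\,\dist(z,\Omega)\ge R\}$. Then $\mathfrak d=\delta+R$ on $\overline\Omega$. On the open set $O:=\{\mathfrak d>R/2\}$ we have $\abs{\nabla\mathfrak d}=1$ a.e. The last inequality in (i) gives $-D_h\mathfrak d\le2\abs h^2/R$ on $O$, and hence $\Delta\mathfrak d\le2d/R$ in $\mathcal D'(O)$. Fix a nonnegative $\xi\in C_c^\infty(O)$ with $\xi=1$ on $\overline\Omega$. For a nonnegative $G\in C_c((0,\infty))$ let $g(r):=\int_{r-R}^\infty G$. Then
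\begin{equation*}
\int_\Omega G(\delta)\di x\le-\int\xi\,\nabla g(\mathfrak d)\cdot\nabla\mathfrak d\di x
=\big\langle\Delta\mathfrak d,\xi g(\mathfrak d)\big\rangle+\int g(\mathfrak d)\nabla\xi\cdot\nabla\mathfrak d\di x\le C\int_0^\infty G\di r.
\end{equation*}
So the image of the Lebesgue measure on $\Omega$ under $\delta$ has a bounded density. The substitution $r=e^{-t}$ gives \eqref{eq:layer}.
\end{proof}

We turn to functions on the half-line. Let $L$ denote the one-dimensional fractional Laplacian,
\begin{equation*}
LP(r):=\frac{a_s}{2}\int_\R\frac{2P(r)-P(r+h)-P(r-h)}{\abs h^{1+2s}}\di h.
\end{equation*}
We call a family $\CF\subset C^2(\R)$ of real functions \emph{moderate} if for every $\eps>0$
\begin{equation*}
\sup_{f\in\CF}\,\sup_{t\in\R}\,e^{-\eps\abs t}\big(\abs{f(t)}+\abs{f'(t)}+\abs{f''(t)}\big)<\infty.
\end{equation*}
Given $\sigma\in(-1,2s)$, we set
\begin{equation*}
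P_f(r):=r^\sigma f\big(\log(1/r)\big)\ \text{ for }r>0,\qquad P_f(r):=0\ \text{ for }r\le0.
\end{equation*}
For every $\eps>0$ we then have, uniformly for $f$ in a moderate family,
\begin{equation}\label{eq:Pbounds}
\abs{P_f^{(k)}(r)}\le C_\eps\big(r^{\sigma-\eps-k}+r^{\sigma+\eps-k}\big),\qquad r>0,\ k=0,1,2.
\end{equation}

\begin{lemma}\label{lem:oneD}
Let $\sigma\in(-1,2s)$. There are $q\ge0$ and $\eps_0>0$ with $0<\int_\R q(\tau)e^{\eps_0\abs\tau}\di\tau<\infty$ such that the following holds. If $\{f\}$ is moderate, $r>0$ and $t=\log(1/r)$, then
\begin{equation*}
LP_f(r)=r^{\sigma-2s}\big(-\Phi(\sigma)f+\Phi'(\sigma)f'-Qf''\big)(t),\qquad Qg(t):=\int_\R g(t+\tau)q(\tau)\di\tau.
\end{equation*}
\end{lemma}

\begin{proof}
By scaling,
\begin{equation*}
LP_f(r)=a_sr^{-2s}\,\mathrm{p.v.}\int_\R\frac{P_f(r)-P_f(ry)}{\abs{1-y}^{1+2s}}\di y.
\end{equation*}
For $y=e^{-\tau}$ we have $P_f(ry)=r^\sigma y^\sigma f(t+\tau)$. We insert
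\begin{equation*}
f(t+\tau)=f(t)+\tau f'(t)+\int_0^\tau(\tau-\zeta)f''(t+\zeta)\di\zeta.
\end{equation*}
By Lemma \ref{lem:Phi}, the first two terms give $-\Phi(\sigma)f(t)$ and $\Phi'(\sigma)f'(t)$, where the first includes the integral over $y\le0$. The third term gives $-Qf''(t)$ with
\begin{equation*}
q(\zeta):=\int_{\{\tau/\zeta>1\}}\abs{\tau-\zeta}\,k(\tau)\di\tau,\qquad k(\tau):=\frac{a_s\,e^{-(1+\sigma)\tau}}{\abs{1-e^{-\tau}}^{1+2s}}.
\end{equation*}
Finally, $\int q(\zeta)e^{\eps_0\abs\zeta}\di\zeta\le\frac12\int\tau^2e^{\eps_0\abs\tau}k(\tau)\di\tau$, which is finite for $\eps_0<\min\{1+\sigma,2s-\sigma\}$.
\end{proof}

The term $Qf''$ is of lower order when $f$ varies slowly.

\begin{lemma}\label{lem:slow}
Let $f\in C^2(\R)$ be positive and suppose that $g:=f'/f$ satisfies $g^2+\abs{g'}\le C\jb t^{-b}$ with $b>1$. Then $\{f\}$ is moderate and
\begin{equation}\label{eq:slow}
f(t+\tau)\le e^{C\sqrt{\abs\tau}}f(t),\qquad\abs{f'}\le Cf,\qquad\abs{f''}+\abs{Qf''}\le C\jb t^{-b}f.
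\end{equation}
\end{lemma}

\begin{proof}
Since $g\in L^2(\R)$, the first estimate follows from the Cauchy--Schwarz inequality. The estimates for $f'=gf$ and $f''=(g'+g^2)f$ are immediate, and they show that $\{f\}$ is moderate. For $Qf''$ we use in addition $\jb{t+\tau}^{-b}\le C\jb\tau^b\jb t^{-b}$ and the exponential moment of $q$.
\end{proof}

Negative powers of $\delta$ must be integrated along lines which may be almost tangent to $\partial\Omega$. This is the reason for the alternative in (S).

\begin{lemma}\label{lem:tail}
Let $\Omega$ be a half-space or a bounded open set satisfying \textup{(S)}, and let $p\in(-1,2s)$. For $x\in\Omega$ and $T\ge\delta(x)/2$,
\begin{equation*}
\int_{\{\abs h>T,\ x+h\in\Omega\}}\delta(x+h)^p\,\nu(\dd h)\le C\big(\delta(x)^p+T^p\big)T^{-2s}.
\end{equation*}
For half-spaces, $C$ depends only on $p$, $s$ and $\mu(S^{d-1})$.
\end{lemma}

\begin{proof}
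For $p\ge0$ we use $\delta(x+h)\le3\abs h$. Let $p<0$, and suppose first that $\Omega$ is convex. For $\theta\in S^{d-1}$ and $r>0$, let $r_1$ be the minimum of $r$ and the exit time of the ray $x+\tau\theta$ from $\Omega$. Since $\delta$ is concave on $\overline\Omega$, we have $\delta(x+\tau\theta)\ge\delta(x)(1-\tau/r_1)$ for $0\le\tau<r_1$. Hence
\begin{equation*}
\int_0^{r_1}\delta(x+\tau\theta)^p\di\tau\le\frac{r\,\delta(x)^p}{1+p}.
\end{equation*}
If instead $\mu$ has a bounded density, then $\nu(\dd h)\le C\abs h^{-d-2s}\di h$. Writing $\partial\Omega$ locally as a graph, we get $\int_{\Omega\cap B_r(x)}\delta^p\le Cr^{d+p}$ for all $r>0$. In both cases the claim follows by summing over the annuli $2^kT<\abs h\le2^{k+1}T$.
\end{proof}

If $\Omega$ is bounded with $C^{1,1}$-boundary, its signed distance function is $C^{1,1}$ near $\partial\Omega$. In this case we fix a bounded $\rho\in C^{1,1}(\R^d)$ which agrees with the signed distance near $\partial\Omega$ and satisfies $\{\rho>0\}=\Omega$. The next proposition transfers Lemma \ref{lem:oneD} to $\Omega$. We will need that its constants are uniform over a family of cutoffs.

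\begin{proposition}\label{prop:barrier}
Let $\Omega$ be open and bounded and let $\CF$ be moderate.
\begin{enumerate}[(i)]
\item Assume \textup{(E)} and let $\sigma=2s-\frac12$. Suppose that each $P_f$, $f\in\CF$, is nondecreasing and vanishes near $0$. Then $\phi_f:=P_f\circ\delta$ is semiconcave and
\begin{equation*}
A\phi_f\ge m_\Omega\,LP_f(\delta)-C\delta^{\sigma-2s+\beta}\quad\text{a.e.\ in }\Omega.
\end{equation*}
\item Assume \textup{(S)}, let $\sigma\in(-1,2s)$ with $\sigma\le\frac12$, and put $\phi_f:=P_f\circ\rho$. Then $A\phi_f\in L^\infty_{\mathrm{loc}}(\Omega)$, both pointwise and as a distribution, and
\begin{equation*}
\abs{A\phi_f-m_\Omega\,LP_f(\delta)}\le C\delta^{\sigma-2s+\beta}\quad\text{a.e.\ in }\Omega.
\end{equation*}
\end{enumerate}
The constants $C$ and $\beta\in(0,2s-\sigma]$ do not depend on $f\in\CF$.
\end{proposition}

\begin{proof}
We write $P=P_f$, $\phi=\phi_f$ and $\delta=\delta(x)$, and we take $n$ as in Lemma \ref{lem:ball}. Let $\eps>0$ be small, depending only on $s$ and $\sigma$, and put $\sigma':=\sigma-\eps$. By \eqref{eq:Pbounds}, we have $\abs{P^{(k)}(r)}\le Cr^{\sigma'-k}$ on bounded subsets of $(0,\infty)$. A substitution on each line $\R\theta$ gives
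\begin{equation}\label{eq:flat}
\frac12\int_{\R^d}\big(2P(\delta)-P(\delta+n\cdot h)-P(\delta-n\cdot h)\big)\nu(\dd h)=m(n)\,LP(\delta).
\end{equation}

(i) Since $P$ is nondecreasing, \eqref{eq:ball} yields
\begin{equation*}
\phi(x+h)-P(\delta+n\cdot h)\le J(h):=P\Big(\delta+n\cdot h+\frac{\abs h^2}{2R}\Big)-P(\delta+n\cdot h).
\end{equation*}
We have $P\in C^2(\R)$. So Taylor's formula gives $D_h\phi(x)\ge-C_f\abs h^2$ for $x\in\Omega$ and $\abs h\le1$. For $x\notin\Omega$ the same bound follows from $\phi(x\pm h)\le P(\abs h)$. As $\phi$ is bounded, it is semiconcave.

By (E) we may assume $\sigma'>0$. Put $\vartheta:=\min\{\sigma',\frac14\}$, so that $\sigma'+\vartheta<2s$. Fix $c>0$, depending only on $\Omega$, such that $c\delta\le1$ and both arguments in $J(h)$ lie in $[\delta/2,2\delta]$ for $\abs h\le c\delta$. For these $h$ we have $J(h)\le C\delta^{\sigma'-1}\abs h^2$. For $c\delta<\abs h\le1$ both arguments are at most $C\abs h$. The $\vartheta$-H\"older seminorm of $P$ on $(-\infty,C\abs h]$ is at most $C\abs h^{\sigma'-\vartheta}$, and hence $J(h)\le C\abs h^{\sigma'+\vartheta}$. For $\abs h>1$ we use only $\phi\le C$ and $P\ge0$. By \eqref{eq:flat} and the symmetry of $\nu$,
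\begin{equation*}
m(n)LP(\delta)-A\phi(x)\le C\big(\delta^{\sigma'+1-2s}+\delta^{\sigma'+\vartheta-2s}+1\big)\le C\delta^{\sigma-2s+\vartheta-\eps}.
\end{equation*}
For small $\eps$ we have $\beta:=\vartheta-\eps>0$.

(ii) The function $\phi$ is $C^{1,1}$ on compact subsets of $\Omega$, and $\abs\phi\le C\delta^{\sigma'}$ in $\Omega$. By Lemma \ref{lem:tail}, $\int\abs{D_h\phi}\,\nu(\dd h)$ is locally bounded in $\Omega$, uniformly in $f$. Fubini's theorem then shows that the pointwise and the distributional meaning of $A\phi$ agree. Since $LP(\delta)$ is locally bounded as well, it remains to prove the estimate for small $\delta$. For such points, $\phi(x)=P(\delta)$ and
\begin{equation}\label{eq:taylor}
\abs{\rho(x+h)-\delta-n\cdot h}\le C\abs h^2,\qquad\abs{\nabla\rho(x+h)-n}\le C\abs h.
\end{equation}
By \eqref{eq:flat}, it suffices to bound the $\nu$-integral of
\begin{equation*}
J(h):=\abs{P(\rho(x+h))-P(\delta+n\cdot h)}.
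\end{equation*}
We set $\alpha:=(1+\sigma)/8<\frac14$ and $T:=\delta^{1-\alpha}$, and we distinguish three ranges.

\textbf{Step 1.} For $\abs h\le\delta/4$ we have $J(h)\le C\delta^{\sigma'-1}\abs h^2$. This range contributes at most $C\delta^{\sigma-2s+1-\eps}$.

\textbf{Step 2.} For $\abs h>T$ we estimate the two terms in $J$ separately. We apply Lemma \ref{lem:tail} with $p=\sigma\pm\eps$ to $\Omega$ and to the half-space $\{x+h\,|\,\delta+n\cdot h>0\}$. This range contributes at most
\begin{equation*}
C\big(\delta^{\sigma'}+T^{\sigma'}\big)T^{-2s}\le C\delta^{\sigma-2s+\alpha\min\{2s,\,2s-\sigma\}-\eps}.
\end{equation*}

\textbf{Step 3.} For $\delta/4<\abs h\le T$ we argue on each line. Fix $\theta\in S^{d-1}$ and put
\begin{equation*}
a:=n\cdot\theta,\qquad w:=\delta^{3/2},\qquad Z:=\{r\in[-T,T]\,|\,\abs{\delta+ar}\le w\}.
\end{equation*}
For $\abs r\le T$, the two arguments in $J(r\theta)$ differ by at most $CT^2\le w/2$. If $r\notin Z$, they are both negative or both at least $w/2$. Since $\sigma'<1$, this gives
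\begin{equation*}
\int_{[-T,T]\setminus Z}J(r\theta)\di r\le CT^3w^{\sigma'-1}=C\delta^{-3\alpha}w^{1+\sigma'}.
\end{equation*}
If $Z$ is not empty, then $\abs a\ge(\delta-w)/T\ge\delta^\alpha/2$. By \eqref{eq:taylor}, both arguments are then monotone functions of $r\in[-T,T]$, with derivatives of modulus at least $\delta^\alpha/4$. On $Z$ both have modulus at most $2w$. A change of variables gives
\begin{equation*}
\int_ZJ(r\theta)\di r\le C\delta^{-\alpha}\int_0^{2w}\tau^{\sigma'}\di\tau\le C\delta^{-\alpha}w^{1+\sigma'}.
\end{equation*}
In the present range $\abs r^{-1-2s}\le C\delta^{-1-2s}$. After integration with respect to $\mu$, the contribution is at most
\begin{equation*}
C\delta^{-1-2s-3\alpha}w^{1+\sigma'}=C\delta^{\sigma-2s+\alpha-3\eps/2}.
\end{equation*}
For small $\eps$, the exponents in all three steps exceed $\sigma-2s$.
\end{proof}

\section{Proof of the confinement criteria}\label{sec:proofs}

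We abbreviate $\kappa:=\kappa_s$ and $\gamma:=2s-\frac12$. By \eqref{eq:constants} and the symmetry of $\Phi$,
\begin{equation}\label{eq:values}
\Phi(\gamma)=\Phi(-\tfrac12)=c_s,\qquad\Phi'(\gamma)=-\Phi'(-\tfrac12)=\kappa.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
Adding a multiple of $\jb t^{-b}$ to $\omega$ affects neither \eqref{eq:omega} nor the divergence of $I(\omega)$. So we may assume $V\ge W_\omega$. By Lemma \ref{lem:kato}, it suffices to find $\lambda\ge0$ such that every $(W_\omega+\lambda)$-subsolution $u$ vanishes. We use Lemma \ref{lem:oneD} and Proposition \ref{prop:barrier} with $\sigma=\gamma$.

\textbf{Step 1. A strict supersolution on the half-line.} Fix $b'\in(1,b)$. Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,t_0]$ and $\zeta=1$ on $[t_0+1,\infty)$. We define
\begin{equation*}
E(t):=\exp\Big(\frac1\kappa\int_{-\infty}^t\zeta(\tau)\big(\omega(\tau)+\jb\tau^{-b'}\big)\di\tau\Big).
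\end{equation*}
If $s>\frac14$, then $\gamma>0$ and we take $t_0$ so large that $E'\le\gamma E$. Otherwise we take $t_0=0$. Because $b\le2$, Lemma \ref{lem:slow} applies to $E$. Therefore, for all large $t$,
\begin{equation}\label{eq:F}
F:=\kappa E'-\omega E-QE''\ge\big(\jb t^{-b'}-C\jb t^{-b}\big)E\ge e^{-C\sqrt t}.
\end{equation}
Since $b'>1$, the assumption $I(\omega)=\infty$ is equivalent to
\begin{equation}\label{eq:Ediv}
\int_0^\infty E^{-2}\di t=\infty.
\end{equation}

\textbf{Step 2. The cutoff.} Let $j\in\mathbb N$. By \eqref{eq:Ediv} there is $t_j\ge j+2$ with $\int_{j+1}^{t_j}E^{-2}\ge j$. Let $\zeta_j:\R\to[0,1]$ be smooth, supported in $K_j:=[j,t_j+1]$ and equal to $1$ on $[j+1,t_j]$, with $\abs{\zeta_j'}\le2$. We set
\begin{equation*}
N_j:=\int_\R\zeta_jE^{-2}\di t\ge j,\qquad\chi_j(t):=\frac1{N_j}\int_t^\infty\zeta_jE^{-2}\di\tau,\qquad f_j:=\chi_jE.
\end{equation*}
The function $\chi_j$ is nonincreasing, equals $1$ on $(-\infty,j]$ and vanishes on $[t_j+1,\infty)$. By \eqref{eq:slow}, $E$ changes by at most a fixed factor on intervals of length $2$. Hence
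\begin{equation*}
\sup_{K_j}E^{-2}+\int_{K_j}E^{-2}\di t\le CN_j,\qquad\abs{\chi_j'}+\abs{\chi_j''}\le CN_j^{-1}E^{-2}\ind_{K_j}.
\end{equation*}
In particular, $\chi_j'$ and $\chi_j''$ are bounded uniformly in $j$, so the family $\{f_j\}$ is moderate. Moreover,
\begin{equation}\label{eq:cost}
\norm{E\chi_j'}_{L^2(\R)}^2+\norm{E\chi_j''}_{L^2(\R)}^2\le\frac{C}{N_j}\le\frac Cj.
\end{equation}

By Lemma \ref{lem:oneD} and \eqref{eq:values}, we have for $t=\log(1/r)$
\begin{equation}\label{eq:halfline}
\begin{split}
LP_{f_j}(r)+r^{-2s}\big(c_s-\omega(t)\big)P_{f_j}(r)&=r^{-1/2}\big(\kappa f_j'-\omega f_j-Qf_j''\big)(t)\\
&=r^{-1/2}\big(\chi_jF+e_j\big)(t),
\end{split}
\end{equation}
where
\begin{equation*}
e_j(t):=\kappa E(t)\chi_j'(t)-Q\big(2E'\chi_j'+E\chi_j''\big)(t)-\int_\R E''(t+\tau)\big(\chi_j(t+\tau)-\chi_j(t)\big)q(\tau)\di\tau.
\end{equation*}
The operator $Q$ is bounded on $L^2(\R)$, and $\abs{E'}\le CE$. For the last term, \eqref{eq:slow} gives
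\begin{equation*}
\abs{E''(t+\tau)}\,\abs{\chi_j(t+\tau)-\chi_j(t)}\le Ce^{C\sqrt{\abs\tau}}\int_{-\abs\tau}^{\abs\tau}\abs{E\chi_j'}(t+\tau')\di\tau'.
\end{equation*}
By Minkowski's inequality, the exponential moment of $q$ and \eqref{eq:cost},
\begin{equation}\label{eq:ej}
\norm{e_j}_{L^2(\R)}\le Cj^{-1/2}.
\end{equation}

\textbf{Step 3. Testing the subsolution.} If $s>\frac14$, then (E) holds, since it follows from (S) in this range. We have $rP_{f_j}'(r)=r^\gamma(\gamma f_j-f_j')(t)\ge0$, because $\chi_j'\le0$ and $E'\le\gamma E$. So Proposition \ref{prop:barrier}(i) applies to $\phi_j:=P_{f_j}\circ\delta$. If $s\le\frac14$, then (S) holds and $\gamma\le0$, and Proposition \ref{prop:barrier}(ii) applies to $\phi_j:=P_{f_j}\circ\rho$. In the latter case $\phi_j\in C^{1,1}(\R^d)$, and $\phi_j-P_{f_j}\circ\delta$ is uniformly bounded and supported in a fixed compact subset of $\Omega$.

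In both cases $\phi_j\in C_c(\Omega)$ is nonnegative and semiconcave. As $j\to\infty$, it converges pointwise to a positive function $\phi\in C(\Omega)$. Proposition \ref{prop:barrier} and \eqref{eq:halfline} give
\begin{equation*}
(A+W_\omega+\lambda)\phi_j\ge G_j+m_\Omega\,\delta^{-1/2}e_j(\ell)\quad\text{a.e.\ in }\Omega,
\end{equation*}
where
\begin{equation*}
G_j:=m_\Omega\,\delta^{-1/2}(\chi_jF)(\ell)-C_1\delta^{\beta-1/2}+\lambda\phi_j
\end{equation*}
and $C_1,\beta>0$ do not depend on $j$ or $\lambda$. By Lemma \ref{lem:duality}, \eqref{eq:layer} and \eqref{eq:ej},
\begin{equation*}
\int_\Omega u\,G_j\di x\le C\norm u_{L^2(\Omega)}\norm{\delta^{-1/2}e_j(\ell)}_{L^2(\Omega)}\le Cj^{-1/2}\norm u_{L^2(\Omega)}.
\end{equation*}
By \eqref{eq:F}, all $G_j$ are bounded from below by the function $-C-C_1\delta^{\beta-1/2}$, which lies in $L^2(\Omega)$. Fatou's lemma yields
\begin{equation}\label{eq:final}
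\int_\Omega u\,\Big[\delta^{-1/2}\big(m_\Omega F(\ell)-C_1e^{-\beta\ell}\big)+\lambda\phi\Big]\di x\le0.
\end{equation}
Again by \eqref{eq:F}, the first term in the square bracket is positive outside a compact subset of $\Omega$. On this compact set it is bounded, while $\phi$ has a positive minimum. So the bracket is positive a.e.\ in $\Omega$ for a sufficiently large $\lambda$, which does not depend on $u$. Then \eqref{eq:final} gives $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
We use Lemma \ref{lem:oneD} and Proposition \ref{prop:barrier}(ii) with $\sigma=-\frac12$. Let
\begin{equation*}
f_1(t):=\exp\Big(-\frac1\kappa\int_0^t\omega\di\tau\Big),\qquad f_2(t):=\jb t^{1-b}f_1(t),\qquad y:=P_{f_1}\circ\rho,\qquad z:=P_{f_2}\circ\rho.
\end{equation*}
Both $y$ and $z$ are positive and continuous in $\Omega$, and $y/z$ is unbounded. Since $\int_0^\infty f_1^2=I(\omega)<\infty$, estimate \eqref{eq:layer} shows that $y,z\in L^2(\Omega)$.

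Lemma \ref{lem:slow} applies to $f_1$ and $f_2$. In particular, $e^{-\beta t}\le Ct^{-b}f_k(t)$ for large $t$, so the error in Proposition \ref{prop:barrier}(ii) is of lower order. With \eqref{eq:values} and the assumption on $V$, we obtain near $\partial\Omega$
\begin{equation*}
(A+V)(P_{f_k}\circ\rho)=m_\Omega\,\delta^{-1/2-2s}\Big(-\kappa f_k'(\ell)-\omega(\ell)f_k(\ell)+O\big(\ell^{-b}f_k(\ell)\big)\Big),\qquad k=1,2.
\end{equation*}
Now
\begin{equation*}
-\kappa f_1'-\omega f_1=0,\qquad-\kappa f_2'-\omega f_2=\kappa(b-1)\,t\,\jb t^{-2}f_2.
\end{equation*}
Since $b>1$, it follows that near $\partial\Omega$
\begin{equation*}
\abs{(A+V)y}\le C\ell^{-b}\delta^{-2s}y,\qquad(A+V)z\ge C^{-1}\ell^{-b}\delta^{-2s}y.
\end{equation*}
As $\ell^{-b}\delta^{-2s}\to\infty$ at the boundary, \eqref{eq:failure} holds and Lemma \ref{lem:failure} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
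Choose $\sigma\in(-\frac12,s-\frac12]$ with $\Phi(\sigma)=c$. Let $f(t)=\jb t^p$ with $p\in\R$. Lemma \ref{lem:slow} applies to $f$ with exponent $2$, and $P_f\circ\rho\in L^2(\Omega)$ by \eqref{eq:layer}. Lemma \ref{lem:oneD} and Proposition \ref{prop:barrier}(ii) give $\beta_1>0$ such that near $\partial\Omega$
\begin{equation}\label{eq:sub}
(A+V)(P_f\circ\rho)=m_\Omega\,\delta^{\sigma-2s}\Big[\big(\Phi'(\sigma)f'-Qf''\big)(\ell)+O(e^{-\beta_1\ell})\Big].
\end{equation}
We take $y$ and $z$ of the form $P_f\circ\rho$.

If $\sigma<s-\frac12$, then $\Phi'(\sigma)<0$. We choose $p=0$ for $y$ and $p=-1$ for $z$. The square bracket in \eqref{eq:sub} is $O(e^{-\beta_1\ell})$ for $y$. For $z$ it equals $\abs{\Phi'(\sigma)}\ell^{-2}+O(\ell^{-3})$.

If $\sigma=s-\frac12$, then $\Phi'(\sigma)=0$. We choose $p=1$ for $y$ and $p=\frac12$ for $z$. For $y$ we have $f''=\jb t^{-3}$, so the bracket is $O(\ell^{-3})$. For $z$, dominated convergence gives $-t^{3/2}Qf''(t)\to\frac14\int q>0$ as $t\to\infty$. So the bracket is at least $C^{-1}\ell^{-3/2}$ near $\partial\Omega$.

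In both cases \eqref{eq:failure} holds and $y/z$ is unbounded. Lemma \ref{lem:failure} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:open}]
Let $U:=MC_s\delta^{-2s}+1$. By Lemma \ref{lem:kato}, we have to show that every $U$-subsolution $u$ vanishes. The functions
\begin{equation*}
\varrho_j(x):=\min\big\{(\delta(x)-1/j)^+,\ (j-\abs x)^+\big\}
\end{equation*}
are $1$-Lipschitz, have compact support in $\Omega$ and increase to $\delta$. For $\eps<1/j$ we multiply \eqref{eq:mollified} by $\varrho_j^{2s}u_\eps$ and apply Proposition \ref{prop:weighted}. This gives
\begin{equation*}
\int\varrho_j^{2s}u_\eps\,\big((Uu)*\eta_\eps\big)\di x\le-\int\varrho_j^{2s}u_\eps Au_\eps\di x\le MC_s\int u_\eps^2\di x.
\end{equation*}
We let first $\eps\to0$ and then $j\to\infty$. By monotone convergence,
\begin{equation*}
\int_\Omega\big(MC_s+\delta^{2s}\big)u^2\di x\le MC_s\int_\Omega u^2\di x<\infty.
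\end{equation*}
Hence $u=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regional}]
On $C_c^\infty(\Omega)$ we have $A^\Omega=H_V$ with $V:=-A\ind_\Omega$. Lemma \ref{lem:oneD} and Proposition \ref{prop:barrier}(ii), applied with $\sigma=0$ and $f=1$, give
\begin{equation*}
\abs{V-\Phi(0)\,m_\Omega\,\delta^{-2s}}\le C\delta^{\beta-2s}.
\end{equation*}
We have $\Phi(0)\ge-h_s$. By Theorem \ref{th:main}(i) with $\omega=0$ and by Theorem \ref{th:main}(iii), the operator is essentially self-adjoint if and only if $\Phi(0)\ge\Phi(2s-\frac12)$. Since $\Phi$ is strictly convex and symmetric about $s-\frac12$, this means $\abs{s-\frac12}\ge s$, that is, $s\le\frac14$.
\end{proof}

\appendix

\section{ }\label{app:Phi}

The action of $L$ on powers is known, see \cite{BBC}, \cite{BogdanDyda} and \cite{FrankMerz}. We include the computation in our normalization. We put $y_+^\sigma:=y^\sigma$ for $y>0$ and $y_+^\sigma:=0$ for $y\le0$.

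\begin{lemma}\label{lem:Phi}
For $\sigma\in(-1,2s)$, the function \eqref{eq:Phi} satisfies
\begin{equation*}
\Phi(\sigma)=a_s\,\mathrm{p.v.}\int_\R\frac{y_+^\sigma-1}{\abs{1-y}^{1+2s}}\di y,\qquad
\Phi'(\sigma)=a_s\,\mathrm{p.v.}\int_0^\infty\frac{y^\sigma\log y}{\abs{1-y}^{1+2s}}\di y.
\end{equation*}
Moreover, $\Phi''>0$ and $\Phi(2s-1-\sigma)=\Phi(\sigma)$.
\end{lemma}

\begin{proof}
The first principal value equals $\Psi(\sigma,2s)$, where
\begin{equation*}
\Psi(\sigma,z):=\int_0^\infty\big((1+r)^\sigma+(1-r)_+^\sigma-2\big)r^{-1-z}\di r.
\end{equation*}
This function is holomorphic on the convex set $\{-1<\re\sigma<\re z,\ 0<\re z<2\}$. For real $0<\sigma<z<1$, integration by parts and Euler's reflection formula give
\begin{align*}
\Psi(\sigma,z)&=\frac\sigma z\big(B(1-z,z-\sigma)-B(1-z,\sigma)\big)\\
&=\frac{\Gamma(1+\sigma)\Gamma(z-\sigma)}{\Gamma(1+z)\sin(\pi z)}\big(\sin(\pi\sigma)-\sin(\pi(z-\sigma))\big)\\
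&=\frac{\Gamma(1+\sigma)\Gamma(z-\sigma)}{\Gamma(1+z)\sin(\pi z/2)}\sin\big(\pi(\sigma-z/2)\big).
\end{align*}
The last expression equals $\Psi$ on the whole set by analytic continuation. This proves the first formula. Differentiation under the integral sign gives the second one, as well as
\begin{equation*}
\Phi''(\sigma)=a_s\int_0^\infty\frac{y^\sigma(\log y)^2}{\abs{1-y}^{1+2s}}\di y>0.
\end{equation*}
The symmetry is visible in \eqref{eq:Phi}.
\end{proof}

\section{ }\label{app:weighted}

It remains to prove the inequality used for Theorem \ref{th:open}. Let $k_s:=2^{2s-1}\Gamma(s)/\Gamma(1-s)$. We begin with a trace inequality on the half-line.

\begin{lemma}\label{lem:trace}
Let $a>0$ and $\varphi\in C^1((0,\infty))$. Suppose that $\varphi$ and $y^{1-2s}\varphi'$ extend continuously to $y=0$ and decay exponentially at infinity. Then
\begin{equation*}
k_s\int_0^\infty y^{1-2s}\Big(\varphi'(y)^2-\frac{s^2\varphi(y)^2}{a^2+y^2}\Big)\di y\ge-C_s\,a^{-2s}\varphi(0)^2.
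\end{equation*}
\end{lemma}

\begin{proof}
By scaling we may take $a=1$. Put $\alpha:=s/2$ and
\begin{equation*}
p(y):=\int_0^1\tau^{\alpha-1}(1-\tau)^{-\alpha}(y^2+\tau)^\alpha\di\tau>0.
\end{equation*}
In the variable $X=y^2$, the operator $(1+X)\big(X\partial_X^2+(1-s)\partial_X\big)+\alpha^2$ maps the integrand to
\begin{equation*}
-\alpha\,\partial_\tau\big(\tau^\alpha(1-\tau)^{1-\alpha}(X+\tau)^{\alpha-1}\big),
\end{equation*}
whose integral over $(0,1)$ is zero. In the variable $y$ this says
\begin{equation*}
(y^{1-2s}p')'+\frac{s^2y^{1-2s}}{1+y^2}\,p=0.
\end{equation*}
We have $p(0)=B(s,1-\alpha)$. The substitution $\tau=y^2\tau'$ shows that $y^{1-2s}p'(y)\to sB(\alpha,1-s)$ as $y\to0$. Thus $v:=y^{1-2s}p'/p$ is continuous on $[0,\infty)$, satisfies $0\le v\le sy^{-2s}$, and
\begin{equation*}
v'+y^{2s-1}v^2=-\frac{s^2y^{1-2s}}{1+y^2},\qquad k_s\,v(0)=k_s\,\frac{sB(\alpha,1-s)}{B(s,1-\alpha)}=C_s.
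\end{equation*}
Expanding the square and integrating by parts, we obtain
\begin{equation*}
0\le\int_0^\infty y^{1-2s}\big(\varphi'-y^{2s-1}v\varphi\big)^2\di y=\int_0^\infty y^{1-2s}\Big(\varphi'^2-\frac{s^2\varphi^2}{1+y^2}\Big)\di y+v(0)\varphi(0)^2.\qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{prop:weighted}
Let $M$ be as in Theorem \ref{th:open} and let $\varrho:\R^d\to[0,\infty)$ be bounded and $1$-Lipschitz. Every real $u\in H^2(\R^d)$ satisfies
\begin{equation*}
\int_{\R^d}\varrho^{2s}\,u\,Au\di x\ge-MC_s\int_{\R^d}u^2\di x.
\end{equation*}
\end{proposition}

\begin{proof}
First let $A=(-\Delta)^s$. By approximation we may assume that $\inf\varrho>0$ and $\hat u\in C_c^\infty(\R^d\setminus\{0\})$. Let $w$ be the extension of $u$ to $\R^d\times(0,\infty)$ from \cite{CaffarelliSilvestre}. It satisfies
\begin{equation*}
\operatorname{div}(y^{1-2s}\nabla w)=0,\qquad w(\cdot,0)=u,\qquad-k_s\lim_{y\to0}y^{1-2s}\partial_yw=(-\Delta)^su,
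\end{equation*}
see Stinga and Torrea \cite{StingaTorrea} for the constant. Explicitly,
\begin{equation*}
\hat w(\xi,y)=\frac{2^{1-s}}{\Gamma(s)}(\abs\xi y)^sK_s(\abs\xi y)\,\hat u(\xi),
\end{equation*}
where $K_s$ is the modified Bessel function. So $w$ and $y^{1-2s}\partial_yw$ are continuous functions of $y\in[0,\infty)$ with values in the Schwartz space, and they decay exponentially in $y$.

The weight $g(x,y):=(\varrho(x)^2+y^2)^{s/2}$ satisfies $\abs{\nabla g}^2\le s^2g^2/(\varrho^2+y^2)$ a.e. Integration by parts gives
\begin{align*}
\int\varrho^{2s}u\,(-\Delta)^su\di x&=k_s\iint y^{1-2s}\,\nabla w\cdot\nabla(g^2w)\di y\di x\\
&=k_s\iint y^{1-2s}\big(\abs{\nabla(gw)}^2-\abs{\nabla g}^2w^2\big)\di y\di x\\
&\ge k_s\iint y^{1-2s}\Big(\big(\partial_y(gw)\big)^2-\frac{s^2(gw)^2}{\varrho^2+y^2}\Big)\di y\di x.
\end{align*}
For each $x$ we apply Lemma \ref{lem:trace} with $a=\varrho(x)$ and $\varphi=(gw)(x,\cdot)$. Since $\varphi(0)=\varrho(x)^su(x)$, the right-hand side is at least $-C_s\int u^2$.

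For general $\mu$ and $u\in C_c^\infty(\R^d)$ we have $Au(x)=\int_{S^{d-1}}L\big(u(x+\cdot\,\theta)\big)(0)\,\mu(\dd\theta)$. We apply the case $d=1$ on every line parallel to $\theta$, and integrate over these lines and over $\theta$. This gives the claim with $M=\mu(S^{d-1})$. It extends to $H^2(\R^d)$ by density.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abatangelo} N.~Abatangelo, \emph{Large $s$-harmonic functions and boundary blow-up solutions for the fractional Laplacian}, Discrete Contin. Dyn. Syst. 35 (2015), 5555--5607.

\bibitem{BBC} K.~Bogdan, K.~Burdzy and Z.-Q.~Chen, \emph{Censored stable processes}, Probab. Theory Related Fields 127 (2003), 89--152.

\bibitem{BogdanDyda} K.~Bogdan and B.~Dyda, \emph{The best constant in a fractional Hardy inequality}, Math. Nachr. 284 (2011), 629--638.

\bibitem{Brusentsev} A.~G.~Brusentsev, \emph{Selfadjointness of elliptic differential operators in $L_2(G)$, and correction potentials}, Trans. Moscow Math. Soc. 65 (2004), 31--61.

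\bibitem{CaffarelliSilvestre} L.~Caffarelli and L.~Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem{CKSV} S.~Cho, P.~Kim, R.~Song and Z.~Vondra\v{c}ek, \emph{Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings}, J. Math. Pures Appl. 143 (2020), 208--256.

\bibitem{CdVTruc} Y.~Colin de Verdi\`ere and F.~Truc, \emph{Confining quantum particles with a purely magnetic field}, Ann. Inst. Fourier 60 (2010), 2333--2356.

\bibitem{DGV} J.~I.~D\'iaz, D.~G\'omez-Castro and J.~L.~V\'azquez, \emph{The fractional Schr\"odinger equation with general nonnegative potentials. The weighted space approach}, Nonlinear Anal. 177 (2018), 325--360.

\bibitem{FallFelli} M.~M.~Fall and V.~Felli, \emph{Sharp essential self-adjointness of relativistic Schr\"odinger operators with a singular potential}, J. Funct. Anal. 267 (2014), 1851--1877.

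\bibitem{FrankMerz} R.~L.~Frank and K.~Merz, \emph{On Sobolev norms involving Hardy operators in a half-space}, J. Funct. Anal. 285 (2023), 110104.

\bibitem{Friedrichs} K.~Friedrichs, \emph{\"Uber die ausgezeichnete Randbedingung in der Spektraltheorie der halbbeschr\"ankten gew\"ohnlichen Differentialoperatoren zweiter Ordnung}, Math. Ann. 112 (1936), 1--23.

\bibitem{GrubeHensiek} F.~Grube and T.~Hensiek, \emph{Maximum principle for stable operators}, Math. Nachr. 296 (2023), 5684--5702.

\bibitem{Kato} T.~Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972), 135--148.

\bibitem{Nenciu} G.~Nenciu and I.~Nenciu, \emph{On confining potentials and essential self-adjointness for Schr\"odinger operators on bounded domains in $\R^n$}, Ann. Henri Poincar\'e 10 (2009), 377--394.

\bibitem{NNO} G.~Nenciu, I.~Nenciu and R.~Obermeyer, \emph{Essential self-adjointness of symmetric first-order differential systems and confinement of Dirac particles on bounded domains in $\R^d$}, Comm. Math. Phys. 387 (2021), 361--395.

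\bibitem{PRS} D.~Prandi, L.~Rizzi and M.~Seri, \emph{Quantum confinement on non-complete Riemannian manifolds}, J. Spectr. Theory 8 (2018), 1221--1280.

\bibitem{ReedSimon} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}, Academic Press, New York, 1975.

\bibitem{RosOtonSerra} X.~Ros-Oton and J.~Serra, \emph{Regularity theory for general stable operators}, J. Differential Equations 260 (2016), 8675--8715.

\bibitem{StingaTorrea} P.~R.~Stinga and J.~L.~Torrea, \emph{Extension problem and Harnack's inequality for some fractional operators}, Comm. Partial Differential Equations 35 (2010), 2092--2122.

\bibitem{Weyl} H.~Weyl, \emph{\"Uber gew\"ohnliche Differentialgleichungen mit Singularit\"aten und die zugeh\"origen Entwicklungen willk\"urlicher Funktionen}, Math. Ann. 68 (1910), 220--269.

\end{thebibliography}

\end{document}
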